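\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathfrak{X}_{\Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[On the Hatakenaka--Satoh theorem]
{A short proof of the Hatakenaka--Satoh theorem \\ on the Fricke characters of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the ideal of the trivial character in the ring of Fricke characters of a group $G$, and let $\mathcal{E}_G(k)$ be the kernel of the action of $\Aut G$ on $J/J^{k+1}$. Hatakenaka and Satoh compared these groups with the Andreadakis--Johnson filtration $\mathcal{A}_G(k)$. For a free group of rank $n \geq 3$ they proved that $\mathcal{E}_{F_n}(1) = \Inn F_n \cdot \mathcal{A}_{F_n}(2)$ and $\mathcal{A}_{F_n}(2k) \subset \mathcal{E}_{F_n}(k)$.

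In this paper we give a short proof of both statements. The inclusion holds for every group, and comes from the fact that a cycle of even length is an odd permutation. The equality is read off from two leading Taylor coefficients at the trivial representation.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group, and set $R(G) := \Hom(G, \mathrm{SL}(2,\C))$. Each $x \in G$ has a Fricke character
\[ \tr x : R(G) \rightarrow \C, \hspace{1em} \rho \mapsto \tr \rho(x). \]
Because $(\tr x)(\tr y) = \tr xy + \tr xy^{-1}$, the $\Q$-span $\X(G)$ of these functions is a ring. An automorphism $\sigma$ of $G$ acts on it by $(\tr x)^{\sigma} = \tr x^{\sigma}$, and preserves the ideal
\[ J := (\tr x - 2 \mid x \in G) \subset \X(G). \]
For $k \geq 1$, put
\[\begin{split}
 \mathcal{E}_G(k) & := \mathrm{Ker}\big(\Aut G \rightarrow \Aut(J/J^{k+1})\big), \\
 \mathcal{A}_G(k) & := \mathrm{Ker}\big(\Aut G \rightarrow \Aut(G/\Gamma_G(k+1))\big),
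\end{split}\]
where $\Gamma_G(1) = G$ and $\Gamma_G(k+1) = [\Gamma_G(k), G]$.

\vspace{0.5em}

For the free group $F_n$ of rank $n \geq 3$, Horowitz \cite{Hor} proved that only inner automorphisms fix all Fricke characters. Magnus \cite{Mag} examined how $\Aut F_3$ acts on $J/J^2$. The groups $\mathcal{A}_G(k)$ go back to Andreadakis \cite{And}. The groups $\mathcal{E}_G(k)$ were introduced by Hatakenaka and Satoh \cite{HS}, and our purpose is to give a short proof of their main theorem.

\begin{thrm}\label{I-T}($=$ Theorems {\rmfamily \ref{T-1}} and {\rmfamily \ref{T-2}}.)
\begin{enumerate}
\item If $n \geq 3$, then $\mathcal{E}_{F_n}(1) = \Inn F_n \cdot \mathcal{A}_{F_n}(2)$.
\item If $G$ is any group and $k \geq 1$, then $\mathcal{A}_G(2k) \subset \mathcal{E}_G(k)$.
\end{enumerate}
\end{thrm}

In \cite{HS}, Part (2) is stated for free groups. It is obtained by expanding $\tr z[a,b]$ and $\tr z[[a,b],c]$, the latter with Vogt's formula for $\tr xyzw$, and then running a simultaneous induction on two estimates for commutators. We avoid these expansions by computing with matrices and taking the trace last. Let $\Delta$ be the span of the matrix-valued functions $\rho \mapsto \rho(x)-1$. By the Cayley--Hamilton theorem, its elements anticommute modulo the ideal generated by $J$. Together with the cyclic invariance of the trace, this at once gives

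\begin{prop}\label{I-P}($=$ Proposition {\rmfamily \ref{P-key}}.)
For every $k \geq 0$, $\tr(\Delta^{2k}) \subset J^k$.
\end{prop}

Part (2) follows, because the change of a character under an element of $\mathcal{A}_G(2k)$ is the trace of an explicit element of $\Delta^{2k+2}$. (See (\ref{eq-diff}) below.)

\vspace{0.5em}

For Part (1) we keep the idea of \cite{HS}, which is to compare Taylor coefficients of degree two and three near the trivial representation. There they are found by writing the images of the generators in basic commutators modulo $\Gamma_{F_n}(4)$ and tabulating the matrices of these commutators. Here the same formula (\ref{eq-diff}) exhibits each coefficient that we need as the trace of a product of leading terms. The bases of $J/J^2$ and $J^2/J^3$, a separate result of \cite{HS}, are neither used nor reproved.

\vspace{0.5em}

Several ingredients come from other work. Tsuji \cite[Lemma 3.4]{Tsu} proved the case $k=2$ of Proposition \ref{I-P} in the setting of skein algebras, also by a sign argument. March\'e and Wolff \cite{MW} use powers of the augmentation ideal to study the tangent space and the higher jets at the trivial character, starting from an explicit identity for four factors. They also express the action of the Torelli group on this tangent space through $h \wedge \tau(h)$, where $\tau$ is given by the Johnson homomorphism. The same expression occurs in our proof of Part (1). Our algebra of matrix-valued functions is a concrete form of the algebra of Brumfiel and Hilden \cite{BH}. Finally, the argument which proves Proposition \ref{I-P} for all $k$ at once is the familiar one for the trace of an even number of Dirac matrices. (See Section 5.1 in \cite{PS}.)

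\tableofcontents

\section{Notation and conventions}\label{S-Not}

The following conventions are in force below.
\begin{itemize}
\item Automorphisms act on the right, and $[x,y] := xyx^{-1}y^{-1}$.
\item A scalar is identified with the corresponding scalar $2 \times 2$ matrix.
\item We fix a basis $x_1, \ldots, x_n$ of $F_n$ and write $H$ for the abelianization of $F_n$. The class of $x \in F_n$ in $H$ is $\overline{x}$, and $e_i := \overline{x_i}$.
\item Exterior powers are taken over $\Z$.
\end{itemize}

\section{The lower central series}

Here we recall two classical facts. (See Chapter 5 in \cite{MKS}.) First, $\Gamma_{F_n}(2)/\Gamma_{F_n}(3)$ is free abelian on the classes of $[x_i,x_j]$ for $i<j$. Equivalently, there is a homomorphism
\[ \Gamma_{F_n}(2) \rightarrow \Lambda^2 H, \hspace{1em} c \mapsto \widehat{c}, \]
which sends $[x,y]$ to $\overline{x} \wedge \overline{y}$ and has kernel $\Gamma_{F_n}(3)$. The second fact is

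\begin{lem}\label{L-aug}
If $c \in \Gamma_G(m)$, then $c-1$ lies in the $m$-th power of the augmentation ideal of $\Q[G]$.
\end{lem}
\textit{Proof.}
The elements of $G$ congruent to $1$ modulo a two-sided ideal form a subgroup. Hence the lemma follows by induction on $m$ from
\begin{equation}\label{eq-comm}
 [x,y] - 1 = \{ (x-1)(y-1) - (y-1)(x-1) \}\, x^{-1} y^{-1}. \hspace{1em} \square
\end{equation}

\section{The ring of Fricke characters}

In this section we estimate traces in two ways: by powers of $J$, and along paths of representations.

\subsection{The ideals $J$ and $\Delta$}
\hspace*{\fill}\

\vspace{0.5em}

The functions $\tr x - 2$ together with $1$ span $\X(G)$. So the span of the $\tr x -2$ is the kernel of evaluation at the trivial representation. In particular it is an ideal, and therefore equals $J$. (In the body of \cite{HS}, $x$ runs only over a finite set of words whose characters generate the $\Q$-algebra $\X(G)$. This gives an ideal of codimension one contained in $J$, hence $J$ again.)

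\vspace{0.5em}

We regard $x \in G$ as the matrix-valued function $\rho \mapsto \rho(x)$ on $R(G)$. Let $B$ be the $\Q$-span of these functions. It is a quotient algebra of $\Q[G]$. The span $\Delta$ of all $x-1$ is the image of the augmentation ideal, and we put $\Delta^0 := B$. Since $\tr x = x + x^{-1}$, the ring $\X(G)$ is a central subring of $B$. The pointwise trace $\tr : B \rightarrow \X(G)$ is $\X(G)$-linear, and $\tr(\Delta) = J$.

\begin{pro}\label{P-key}
For every $k \geq 0$, $\tr(\Delta^{2k}) \subset J^k$.
\end{pro}
\textit{Proof.}
The case $k=0$ is clear, so let $k \geq 1$. The polarized Cayley--Hamilton identity for $2 \times 2$ matrices,
\[ ab + ba = (\tr a)\, b + (\tr b)\, a + \tr(ab) - (\tr a)(\tr b), \]
shows that $ab+ba \in JB$ for $a, b \in \Delta$. Thus, modulo $J \Delta^{2k-2}$, a product of elements $a_1, \ldots, a_{2k} \in \Delta$ changes sign when two adjacent factors are interchanged. Moving $a_1$ past the other $2k-1$ factors, we get
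\[ a_1 a_2 \cdots a_{2k} + a_2 \cdots a_{2k} a_1 \in J \Delta^{2k-2}. \]
The two summands have the same trace. Hence $\tr(\Delta^{2k}) \subset J \tr(\Delta^{2k-2})$, and we conclude by induction. $\square$

\vspace{0.5em}

To pass from automorphisms to $\Delta$, we use a single formula. For $x, c \in G$,
\begin{equation}\label{eq-diff}
 \tr xc - \tr x = \frac{1}{2} \tr \Big( x\, (c-1) \big(1 - (xcx)^{-1}\big) \Big).
\end{equation}
Indeed, the product on the right is $xc + (xc)^{-1} - x - (xc)x^{-1}(xc)^{-1}$, and the character of a group element is unchanged by inversion and conjugation.

\subsection{Expansions at the trivial representation for $G=F_n$}
\hspace*{\fill}\

\vspace{0.5em}

Let $\alpha$ be any additive homomorphism from $H$ to the traceless complex $2 \times 2$ matrices. For $t \in \C$, define $\rho_t \in R(F_n)$ by $\rho_t(x_i) := \exp(t \alpha(e_i))$. Define additive maps on $\Lambda^2 H$ and $\Lambda^3 H$ by
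\[\begin{split}
 \beta(u \wedge v) & := \alpha(u)\alpha(v) - \alpha(v)\alpha(u), \\
 \omega_{\alpha}(h \wedge u \wedge v) & := \tr \big( \alpha(h) \beta(u \wedge v) \big).
\end{split}\]
The last expression is alternating, as it is cyclically invariant and vanishes for $u=v$.

\vspace{0.5em}

The maps $\omega_{\alpha}$ separate the elements of $\Lambda^3 H$. In fact, if $\alpha$ sends three distinct basis vectors $e_i$, $e_j$, $e_l$ to
\[ \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \hspace{1em}
   \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \hspace{1em}
   \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix} \]
and the others to $0$, then $\omega_{\alpha}$ returns twice the coefficient of $e_i \wedge e_j \wedge e_l$.

\begin{lem}\label{L-exp}
Let $x \in F_n$ and $c \in \Gamma_{F_n}(2)$. As $t \rightarrow 0$,
\begin{align}
 \tr \rho_t(x) - 2 & = \tfrac{1}{2} \tr \big( \alpha(\overline{x})^2 \big)\, t^2 + O(t^3), \label{eq-two} \\
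 \tr \rho_t(xc) - \tr \rho_t(x) & = \omega_{\alpha}(\overline{x} \wedge \widehat{c}\,)\, t^3 + O(t^4). \label{eq-three}
\end{align}
\end{lem}
\textit{Proof.}
We have
\[ \rho_t(x) = 1 + t \alpha(\overline{x}) + O(t^2), \hspace{2em}
   \rho_t(c) = 1 + t^2 \beta(\widehat{c}\,) + O(t^3). \]
The first expansion holds for $x = x_i^{\pm 1}$, and so for products of these. The second then holds for a commutator by (\ref{eq-comm}), and so for products of commutators.

Now evaluate (\ref{eq-diff}) at $\rho_t$. The three factors on the right begin with $1$, $t^2 \beta(\widehat{c}\,)$ and $2t \alpha(\overline{x})$, which gives (\ref{eq-three}). With the pair $(1,x)$ in place of $(x,c)$, they begin with $1$, $t\alpha(\overline{x})$ and $t\alpha(\overline{x})$, which gives (\ref{eq-two}). $\square$

\section{The filtration $\mathcal{E}_G(k)$}

We now prove Theorem \ref{I-T}, beginning with Part (2).

\subsection{The groups $\mathcal{A}_G(2k)$}

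\begin{thm}\label{T-2}
If $G$ is any group and $k \geq 1$, then $\mathcal{A}_G(2k) \subset \mathcal{E}_G(k)$.
\end{thm}
\textit{Proof.}
Let $\sigma \in \mathcal{A}_G(2k)$ and $x \in G$. The element $c := x^{-1}x^{\sigma}$ lies in $\Gamma_G(2k+1)$, so $c-1 \in \Delta^{2k+1}$ by Lemma \ref{L-aug}. By (\ref{eq-diff}) and Proposition \ref{P-key},
\[ \tr x^{\sigma} - \tr x \in \tr(\Delta^{2k+2}) \subset J^{k+1}. \]
As the functions $\tr x - 2$ span $J$, we get $\sigma \in \mathcal{E}_G(k)$. $\square$

\subsection{The first term $\mathcal{E}_{F_n}(1)$}

\begin{thm}\label{T-1}
If $n \geq 3$, then $\mathcal{E}_{F_n}(1) = \Inn F_n \cdot \mathcal{A}_{F_n}(2)$.
\end{thm}
\textit{Proof.}
Inner automorphisms fix every character, so the inclusion $\supset$ follows from Theorem \ref{T-2}. Conversely, let $\sigma \in \mathcal{E}_{F_n}(1)$. By (\ref{eq-two}), the value at $\rho_t$ of an element of $J$ is $O(t^2)$, and so that of an element of $J^2$ is $O(t^4)$. Thus, for every $\alpha$ and every $x \in F_n$,
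\begin{equation}\label{eq-inv}
 \tr \rho_t(x^{\sigma}) = \tr \rho_t(x) + O(t^4).
\end{equation}

\vspace{0.5em}

{\bf Step 1.} $\sigma$ acts trivially on $H$.

\vspace{0.5em}

For $\lambda \in \Hom(H,\Z)$, take $\alpha = \mathrm{diag}(\lambda, -\lambda)$. Then (\ref{eq-two}) and (\ref{eq-inv}) give $\lambda(h^{\sigma})^2 = \lambda(h)^2$ for all $h \in H$, that is,
\[ \lambda(h^{\sigma} - h) \cdot \lambda(h^{\sigma} + h) = 0. \]
Both factors are polynomials in $(\lambda, h) \in \Z^{2n}$, so one of them vanishes identically. Hence $\sigma$ acts on $H$ as a scalar $\varepsilon = \pm 1$.

Next apply (\ref{eq-three}) to the pair $(x,c) = (x_1, [x_2,x_3])$ and to its image under $\sigma$. By (\ref{eq-inv}),
\[ \varepsilon^3 \omega_{\alpha}(e_1 \wedge e_2 \wedge e_3) = \omega_{\alpha}(e_1 \wedge e_2 \wedge e_3) \]
for every $\alpha$. Therefore $\varepsilon = 1$.

\vspace{0.5em}

{\bf Step 2.} $\sigma$ agrees with an inner automorphism modulo $\Gamma_{F_n}(3)$.

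\vspace{0.5em}

By Step 1, $c_x := x^{-1} x^{\sigma}$ lies in $\Gamma_{F_n}(2)$. Since $c_{xy} = (y^{-1} c_x y)\, c_y$, the rule $\tau(\overline{x}) := \widehat{c_x}$ defines a homomorphism $\tau : H \rightarrow \Lambda^2 H$. (It is the image of $\sigma$ under the first Johnson homomorphism.) Apply (\ref{eq-three}) to $x^{\sigma} = x c_x$. By (\ref{eq-inv}), every $\omega_{\alpha}$ vanishes on $\overline{x} \wedge \tau(\overline{x})$, so
\[ h \wedge \tau(h) = 0 \hspace{1em} \text{for all } h \in H. \]

Taking $h = e_i$, we find that $\tau(e_i) = \sum_{l \neq i} m_{il}\, e_i \wedge e_l$ with $m_{il} \in \Z$. Taking $h = e_i + e_j$ and reading the coefficient of $e_i \wedge e_j \wedge e_l$, we find that $m_{il} = m_{jl}$ for distinct $i$, $j$, $l$. So $m_l := m_{il}$ does not depend on $i \neq l$, and
\[ \tau(h) = h \wedge \overline{w}, \hspace{1em} \text{where} \hspace{0.5em} w := x_1^{m_1} \cdots x_n^{m_n}. \]
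For the inner automorphism $\iota : x \mapsto w^{-1} x w$, the element $x^{-1} x^{\iota} = [x^{-1}, w^{-1}]$ also has image $\overline{x} \wedge \overline{w}$ in $\Lambda^2 H$. Hence $x^{\sigma} \equiv x^{\iota} \pmod{\Gamma_{F_n}(3)}$ for all $x$, which means that $\iota^{-1} \sigma \in \mathcal{A}_{F_n}(2)$. $\square$

\subsection{Centrality}
\hspace*{\fill}\

\vspace{0.5em}

Theorem \ref{I-T} is now proved. In \cite{HS} it is accompanied by the following proposition, which was not needed above. For completeness we include it, with a condensed form of the original argument.

\begin{pro}
The inclusion $[\mathcal{E}_G(k), \mathcal{E}_G(l)] \subset \mathcal{E}_G(k+l)$ holds for all $k, l \geq 1$.
\end{pro}
\textit{Proof.}
Let $\sigma \in \mathcal{E}_G(k)$ and $\varphi \in \mathcal{E}_G(l)$, and write $D_{\sigma} f := f^{\sigma} - f$. The rule $D_{\sigma}(fg) = (D_{\sigma} f)\, g^{\sigma} + f D_{\sigma} g$ gives $D_{\sigma}(J^m) \subset J^{m+k}$ by induction on $m \geq 1$. Likewise $D_{\varphi}(J^m) \subset J^{m+l}$. So for $f \in J$,
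\[ f^{\sigma \varphi} - f^{\varphi \sigma} = D_{\varphi} D_{\sigma} f - D_{\sigma} D_{\varphi} f \in J^{k+l+1}. \]
Thus $\sigma$ and $\varphi$ commute on $J/J^{k+l+1}$. $\square$

\end{document}
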